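\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ir}{{\rm i}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\sfe}{{\mathsf e}}
\newcommand{\sfp}{{\mathsf p}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
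\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Reducibility of the 1-d Schr\"odinger equation with time
quasiperiodic perturbations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on $\R$ with a polynomial potential of degree $2l$ and a small time quasiperiodic perturbation of order $\beta$. Reducibility was known for $\beta<2l$. For $l>1$ we prove it for every $\beta$ and almost every Diophantine frequency, provided the perturbation is confining when $\beta>2l$. For the harmonic oscillator the same holds if $\beta\neq2$ and, when $\beta>2$, the principal part of the perturbation is independent of time. We also show that for $l>1$, $\beta<2l$ and perturbations of any size, reducibility holds for a set of frequencies of density one in $\R^n$. The proof combines a semiclassical normal form, valid across the classical resonances, with an almost reducibility scheme.
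\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{align}
\label{schro}
&\ir\dot\psi=H_\epsilon(\omega t)\psi\ ,\qquad x\in\R\ ,\\
&H_\epsilon(\phi):=-\partial_{xx}+V(x)+\epsilon W(x,-\ir\partial_x,\phi)\ ,\qquad\phi\in\T^n\ .
\end{align}
Here $V$ is a polynomial of degree $2l$ and $W$ is a symbol of order $\beta$, in the scale in which $x$ has order $1$ and $\xi$ has order $l$. The question is whether a unitary, time quasiperiodic change of variables makes \eqref{schro} autonomous. Bambusi \cite{Bam18} proved that it does if $\beta<l+1$, $\epsilon$ is small and $\omega$ belongs to a set of large measure. He also treated $\beta<(3l+1)/2$ when $W$ has zero average along the classical flow, and some polynomial cases with $\beta=2l$.

We show that no upper bound on $\beta$ is needed. If $\beta>2l$ the perturbation dominates the unperturbed operator at high energy. A sign condition is then unavoidable, since without one $H_\epsilon$ need not be essentially selfadjoint. Under such a condition we prove reducibility for all $\beta$ when $l>1$. When $l=1$ we prove it for $\beta\ne2$, assuming for $\beta>2$ that the top order term of $W$ does not depend on time. This covers the Duffing oscillator $-\partial_{xx}+x^2+\epsilon(x^4+f(\omega t)x^3)$. Its classical frequency runs over a half line, so that resonances with the forcing occur whatever $\omega$ is. In all cases the result holds for almost every $\omega$ in a fixed Diophantine set, and for all Sobolev indexes at once. The same proof handles perturbations of order $\beta<2l$ and of arbitrary size, for most large $\omega$.

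The paper has some limitations. We keep the symbols of \cite{Bam18}, so a perturbation depending only on $x$ has to be a polynomial. The case $l=1$, $\beta=2$ is not treated. We do not prove reducibility for almost every $\omega$ with no smallness at all. What is missing for this is a global theory of the finitely many low levels. The assumption on the top order term for $l=1$ has the same origin: without it, a rescaling turns the equation into a semiclassical one with a forcing of size one.

The reducibility problem for \eqref{schro} goes back to \cite{Com87,DS96}. Unbounded perturbations with $\beta<l-1$ and $\beta=l-1$ were dealt with in \cite{BG01} and \cite{LY10}. After \cite{Bam18}, nonpolynomial potentials, which we do not cover, were studied in \cite{Bam17,BM18}. The result closest to ours is due to Bambusi and Montalto \cite[Remark 2.6]{BM18}, who reach $\beta<2l$ in the class of \cite{Bam18} and expect this to be optimal in that class. For the harmonic oscillator we also recall \cite{GT11,HW25} on bounded potentials and \cite{BGMR18,LZZ21} on quadratic perturbations. Large frequency was used in place of smallness in \cite{FM19}, for the Klein--Gordon equation on an interval. We know of no earlier reducibility result with $\beta>2l$. The classical counterpart of our problem is the boundedness of the solutions of Duffing equations, see \cite{DZ87,LZ95}.

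As in \cite{Bam18}, and following \cite{PT01,BBM14}, we first make the perturbation smoothing and then apply a KAM scheme. Both steps have to be done differently. In the first we work in one energy shell at a time, where the problem is semiclassical uniformly in $\epsilon$. If the classical motion is much faster than the forcing we use adiabatic theory, whose role in Floquet problems goes back to \cite{How89}. If the two are comparable we use a resonant normal form, with cutoffs of the kind employed in \cite{BLM22,BL22}. With one degree of freedom such resonances are simple, and a change of phases makes the normal form autonomous. The shells are then glued at the level of projectors.

After this step nothing is known about the gaps between eigenvalues, or about their dependence on $\omega$, so the usual Melnikov conditions cannot be imposed. We use instead an almost reducibility scheme in the style of \cite{MP84,Eli92,Eli01}, in which nonresonant terms are removed as in \cite{HY12}. It works at every Diophantine frequency. Almost everywhere convergence of such schemes is known for generic families of finite dimensional systems on compact groups \cite{Kri99}. Here we deduce it from a convexity estimate for the Floquet operator (Lemma \ref{wegner}), which needs no nondegeneracy.

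The results are stated in Sect.~\ref{main}, and Sect.~\ref{symb} sets up the calculus. The normal form in a shell is constructed in Sect.~\ref{shell}, and the smoothing theorem is proved in Sect.~\ref{smoo}. Sect.~\ref{kam} contains the KAM scheme and Sect.~\ref{conv} its convergence. Three technical lemmas are collected in the appendix.

\section{Statement of the Main Result}\label{main}

Let $l\geq1$ be an integer and $\lambda(x,\xi):=(1+\xi^2+x^{2l})^{1/2l}$.

\begin{definition}
$S^m$ is the space of the smooth functions on $\R^2$ such that $|\partial_x^j\partial_\xi^kg|\leq C_{jk}\lambda^{m-j-lk}$ for all $j,k$, and $\cS^m:=C^\infty(\T^n;S^m)$. The Weyl quantization of $g$ is denoted by $g^w$.
\end{definition}

The potential $V$ is any real polynomial of degree $2l$ with positive leading coefficient. If $l=1$ we take $V=x^2$. The symbol $W\in\cS^\beta$ is real. Put $\cD:=x\partial_x+l\xi\partial_\xi$. We assume that one of the following holds.
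\begin{itemize}
\item[(A0)] $\beta\leq2l$.
\item[(A1)] $\beta>2l$ and $\cD W\geq c\lambda^\beta-C$ for some $c,C>0$.
\item[(A2)] $\beta>2l$ is an even integer and $W=\sum_{j\leq\beta}W_j(\phi)x^j$, with $W_\beta>0$ on $\T^n$.
\end{itemize}
In the harmonic case we add the assumption
\begin{itemize}
\item[(H)] if $l=1$, then either $\beta<2$, or $\beta>2$ and $W-W|_{\phi=0}\in\cS^{\beta'}$ for some $\beta'<\beta$.
\end{itemize}
Condition (A1) holds whenever $W$ has a positive quasihomogeneous principal part. We take $\epsilon>0$, which is no restriction in case (A0).

For small $\epsilon$ there is a constant $C_0$ such that $\Lambda:=H_\epsilon(0)+C_0\geq1$. We put $\cH^s:=D(\Lambda^s)$ for $s\geq0$, with norm $\norm{\Lambda^s\psi}$, and define $\cH^{-s}$ by duality. In cases (A0) and (A1) these are the spaces of \cite{Bam18}, up to a relabeling of the index. In case (A2) they are the Sobolev spaces of $-\partial_{xx}+x^\beta$.

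The frequencies vary in $\Omega:=[-2,2]^n$. Fix $\tau>n$. For $0<\gamma<1$ let $\Omega_\gamma$ be the set of the $\omega\in\Omega$ such that
\begin{equation}
\label{diof}
|\omega\cdot k+m|\geq\gamma|k|^{-\tau}\qquad\forall k\in\Z^n\setminus\{0\}\ ,
\end{equation}
with $m=0$ if $l>1$, and for all $m\in\Z$ if $l=1$. One has $|\Omega\setminus\Omega_\gamma|\leq C\gamma$.

\begin{definition}
\label{red}
The equation is reducible at $\omega$ if there are unitary operators $\Phi(\phi)$, $\phi\in\T^n$, and a selfadjoint operator $H_\infty$ with the following properties.
\begin{itemize}
\item[(i)] The substitution $\psi=\Phi(\omega t)\varphi$ transforms the equation into $\ir\dot\varphi=H_\infty\varphi$.
\item[(ii)] $H_\infty$ is bounded below, has discrete spectrum, and $D(|H_\infty|^s)=\cH^s$ for all $s\geq0$.
\item[(iii)] $\Phi(\phi)^{\pm1}$ are bounded on every $\cH^s$, uniformly in $\phi$. For every $r$ there is $s_r$ such that $\Phi\in C^r(\T^n;B(\cH^{s+s_r};\cH^s))$ for all $s$.
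\end{itemize}
\end{definition}

\begin{theorem}
\label{m.1}
Assume one of (A0), (A1), (A2), and assume (H). For every $\gamma$ there is $\epsilon_*>0$ such that the following holds for $0<\epsilon<\epsilon_*$.
\begin{itemize}
\item[1.] Eq.~\eqref{schro} is reducible at almost every $\omega\in\Omega_\gamma$.
\item[2.] There is a closed set $\Omega_{\gamma,\epsilon}\subset\Omega_\gamma$, with $|\Omega\setminus\Omega_{\gamma,\epsilon}|\leq C\gamma$, on which \eqref{schro} is reducible and, for all $s$ and $\phi$,
\begin{equation}
\label{close}
\norm{\Phi(\phi)-\uno}_{B(\cH^{s+1};\cH^s)}+\norm{H_\infty-H_\epsilon(0)}_{B(\cH^{s+2};\cH^s)}\leq C_{s,\gamma}\,\epsilon^a\ .
\end{equation}
The constants $C$ and $a>0$ do not depend on $s,\gamma,\epsilon$.
\end{itemize}
\end{theorem}

In particular the measure of the nonreducible frequencies tends to zero with $\epsilon$. At a reducible frequency all the $\cH^s$ norms of the solutions are bounded for all times, and the Floquet operator has pure point spectrum.

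\begin{remark}
Case (A0) contains the range of \cite[Theorem 2.4]{Bam18}. We do not need $V$ to have a single critical point, and $\epsilon_*$ does not depend on $s$ or $r$. In that range, however, \cite{Bam18} gives a finer estimate of the eigenvalues of $H_\infty$ than the one implied by \eqref{close}.
\end{remark}

\begin{remark}
Let $W$ be a polynomial in $x$ of degree $\beta>2l$. If $\beta$ is odd, or $W_\beta$ is negative somewhere, then for some $\phi$ the potential behaves like $-c|x|^\beta$ at one end of the line. For such $\phi$ the operator $H_\epsilon(\phi)$ is not essentially selfadjoint \cite[Theorem X.9]{RS75}. So (A2) leaves out only the borderline case in which $W_\beta\geq0$ has zeros.
\end{remark}

\begin{example}
Let $W_j\in C^\infty(\T^n)$ be arbitrary real functions. The theorem applies to
$$
-\partial_{xx}+x^4+\epsilon(2+\cos\omega_1t)x^{2m}+\epsilon\sum_{j<2m}W_j(\omega t)x^j\ ,\qquad
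-\partial_{xx}+x^2+\epsilon x^{2m}+\epsilon\sum_{j<2m}W_j(\omega t)x^j
$$
for every $m\geq2$. For $l>1$ it applies to $W=(2+\cos\omega_1t)\lambda^\beta$ for every real $\beta$.
\end{example}

Our second result has no smallness assumption on the perturbation.

\begin{theorem}
\label{m.2}
Let $l>1$, and let $W\in\cS^\beta$ be real with $\beta<2l$. Consider
\begin{equation}
\label{large}
\ir\dot\psi=\big(-\partial_{xx}+V+W^w(\tilde\omega t)\big)\psi\ ,
\end{equation}
with the spaces $\cH^s$ defined by its Hamiltonian at $t=0$. For every $\gamma$ there is $\epsilon_*>0$ such that, if $0<\epsilon<\epsilon_*$, then \eqref{large} is reducible at $\tilde\omega=\omega/\epsilon$ for almost every $\omega\in\Omega_\gamma$. Hence it is reducible for a set of $\tilde\omega$ of density one in $\R^n$.
\end{theorem}

\section{Symbols and energy scales}\label{symb}

We prove the two theorems together. For Theorem \ref{m.1} put $\vartheta:=1$ and $h:=\xi^2+V+\epsilon W$. For Theorem \ref{m.2} put $\vartheta:=\epsilon$ and $h:=\xi^2+V+W$, and rescale time. With $H:=h^w$, the equation is $\ir\dot\psi=\vartheta H(\omega t)\psi$ in both cases, and $\Lambda=H(0)+C_0$. Let $D:=-\ir\partial_\phi$. For an operator or vector valued function $F(\phi)$ we write
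$$
KF:=\omega\cdot DF+\vartheta HF\ ,\qquad [K,F]:=\omega\cdot DF+\vartheta[H,F]\ .
$$
If $U$ is unitary, the substitution $\psi=U(\omega t)\varphi$ produces the Hamiltonian $U^*KU:=U^*(KU)$.

From now on $\omega\in\Omega_\gamma$. We write $a\preceq b$ for $a\leq Cb$, and $a\simeq b$ if also $b\preceq a$. Constants may depend on $V,W,n,\tau,\gamma$ and on the indexes of the norms. Unless stated otherwise they do not depend on $\epsilon,\omega,\phi$ or on the scales introduced below. Exponents never depend on $\gamma$.

\subsection{A calculus uniform in $\epsilon$}

We define a weight $\mu$, and the sizes $\rho_1(E),\rho_2(E)$ of $x$ and $\xi$ at energy $E\geq1$, by
$$
\begin{array}{llll}
\text{(A0), Theorem \ref{m.2}:}&\mu=\lambda^{2l}\ ,&\rho_1=E^{1/2l}\ ,&\rho_2=E^{1/2}\ ;\\[2pt]
\text{(A1):}&\mu=\lambda^{2l}+\epsilon\lambda^\beta\ ,&\rho_1=\min\{E^{1/2l},(E/\epsilon)^{1/\beta}\}\ ,&\rho_2=\rho_1^l\ ;\\[2pt]
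\text{(A2):}&\mu=\lambda^{2l}+\epsilon x^\beta\ ,&\rho_1=\min\{E^{1/2l},(E/\epsilon)^{1/\beta}\}\ ,&\rho_2=E^{1/2}\ .
\end{array}
$$
In each case $\rho_i(1)=1$, $\rho_1\rho_2\leq E^{(l+1)/2l}$, and
\begin{equation}
\label{rho}
t^c\leq\frac{\rho_i(tE)}{\rho_i(E)}\leq t^{1/2}\quad(t\geq1)\ ,\qquad
\frac{1+|x|}{\rho_1(\mu)}+\frac{|\xi|}{\rho_2(\mu)}\simeq1\ .
\end{equation}
For a weight $M$, let $S(M)$ be the class of the symbols such that
$|\partial_\phi^\alpha\partial_x^j\partial_\xi^kg|\preceq M\rho_1(\mu)^{-j}\rho_2(\mu)^{-k}$ for all $\alpha,j,k$.

\begin{lemma}
\label{hyp}
For small $\epsilon$ one has the following.
\begin{itemize}
\item[1.] $\mu$, $h$ and $1+x^2+\xi^2$ belong to $S(\mu)$, and $\vartheta(h-h|_{\phi=0})\in\epsilon S(\mu^C)$.
\item[2.] $h\geq c\mu-C$ and $\cD h\geq c\mu-C$.
\item[3.] If $l=1$ or $\vartheta=\epsilon$, there is $\bar h\in S(\mu)$, independent of $\phi$ and fulfilling item 2, such that $h-\bar h\in S(\mu^{1-a_0})$ for some $0<a_0\leq1$.
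\end{itemize}
\end{lemma}
\begin{proof}
Outside case (A2) one has $\rho_1(\mu)\simeq\lambda$ and $\rho_2(\mu)\simeq\lambda^l$. So $\cS^m\subset S(\lambda^m)$, and in case (A1) $\epsilon\cS^m\subset S(\mu\lambda^{m-\beta})$. In case (A2) one has $|x|\leq\rho_1(\mu)$ and $|\xi|\leq\rho_2(\mu)$. So $\xi^2\in S(\mu)$, $x^j\in S(\mu^{j/2l})$ and $\epsilon x^j\in S(\mu\rho_1(\mu)^{j-\beta})$. This gives item 1.

Item 2 is immediate from the assumptions, except for the bound $W\geq c\lambda^\beta-C$ in case (A1). This follows by integrating $\cD W$ along the curves $t\mapsto(tx,t^l\xi)$.

For item 3 with $l=1$, take $\bar h=\xi^2+x^2$ in case (A0), $\bar h=h|_{\phi=0}$ in case (A1), and $\bar h=\xi^2+x^2+\epsilon W_\beta x^\beta$ in case (A2), where $W_\beta$ is constant by (H). For Theorem \ref{m.2} take $\xi^2$ plus the leading monomial of $V$.
\end{proof}

The metric $dx^2/\rho_1(\mu)^2+d\xi^2/\rho_2(\mu)^2$ is slowly varying because $\mu\in S(\mu)$. It is temperate because $\rho_i\geq1$ and $\mu(z)\preceq\mu(z')(1+|z-z'|)^C$. Its Planck function is at most $\mu^{-c}$. All the constants are independent of $\epsilon$. Hence the following standard facts of Weyl--H\"ormander calculus hold uniformly in $\epsilon$ (see \cite[\S\S18.5--18.6]{Hor85}, \cite{BC94}, \cite[Ch.~1 and 4]{NR10}).
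\begin{itemize}
\item The Moyal product maps $S(\mu^m)\times S(\mu^{m'})$ to $S(\mu^{m+m'})$. If the factors have disjoint supports, the product belongs to $S(\mu^{-N})$ for all $N$.
\item The elliptic operators $H(\phi)$ are essentially selfadjoint on the Schwartz space. For $C_0$ large, $H(\phi)+C_0\simeq\Lambda\geq1$ as quadratic forms.
\item If $g\in S(\mu^m)$, then $g^w\in B(\cH^{s+m};\cH^s)$ for all $s$.
\end{itemize}
In particular, if $\cN_0:=1+x^2-\partial_{xx}$, then $\cN_0\preceq\Lambda$ and $\norm{\Lambda^s\psi}\preceq\norm{\cN_0^{Cs}\psi}$ for integer $s\geq0$. Let $f_i$, $i\geq1$, be an orthonormal basis of eigenvectors of $\Lambda$, with nondecreasing eigenvalues $\Lambda_i$. Then $i\preceq\Lambda_i$.

\subsection{Moderate and negligible operators}

\begin{definition}
Let $F(\phi)$ be a smooth family of operators, depending on a scale $E\geq2$, between spaces which are either $L^2$ or $\C^N$ with $N\leq E^C$. For integer $s\geq0$ put
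$$
|F|_s:=\max_{|\alpha|\leq s}\sup_\phi\norm{\Lambda^s\partial_\phi^\alpha F\Lambda^s}\ ,
$$
where $\Lambda$ is read as $\uno$ on $\C^N$. We call $F$ \emph{moderate} at scale $E$ if $|F|_s\leq C_sE^{C(s+1)}$ for all $s$, with $C$ independent of $s$. We call it \emph{negligible} if $|F|_s\leq C_{s,m}E^{-m}$ for all $s,m$. We write $F\equiv F'$ if $F-F'$ is negligible.
\end{definition}

Moderate families are closed under products and adjoints, and the negligible ones form an ideal. Both classes are preserved by $K$. We will use two further properties without comment. By interpolation, a moderate $F$ with $|F|_0=O(E^{-\infty})$ is negligible. Also, if $C'$ is large enough, the Fourier modes $|k|>E^{C'}$ of a moderate $F$ are negligible, and so are its components on the $f_i$ with $i>E^{C'}$.

Let $G\geq4$ be a constant to be fixed later and put $E_r:=G^r$. Let $\zeta$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_r:=\zeta(\mu/E_r)$ and $Z_r:=\zeta_r^w$. For $s\geq0$ one has $\zeta_r\in E_r^sS(\mu^{-s})$ and $1-\zeta_r\in E_r^{-s}S(\mu^s)$. Hence
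\begin{equation}
\label{cut}
\norm{\Lambda^sZ_r}\preceq E_r^s\ ,\qquad\norm{\Lambda^{-s}(\uno-Z_r)}\preceq E_r^{-s}\ .
\end{equation}
For the same reason, if $g,g'\in S(\mu^m)$ have disjoint supports and one of them is supported in $\{\mu\geq cE\}$, then $g^wg'^w$ is negligible at scale $E$. For instance $Z_{r'}Z_r\equiv Z_r$ at scale $E_{r'}$ if $r'>r$.

\section{Normal form in an energy shell}\label{shell}

This section is devoted to the following result.

\begin{proposition}
\label{local}
One can fix $G$ so that the following holds at scale $E_r$ for all large $r$. There are moderate families of finite rank orthogonal projectors $\Pi_r(\phi)$ and of isometries $T_r(\phi):\C^{N_r}\to L^2$, and a constant Hermitian matrix $A_r$, such that
\begin{gather}
\label{loc.1}
\Pi_rZ_{r-1}\equiv Z_{r-1}\ ,\qquad Z_r\Pi_r\equiv\Pi_r\ ,\qquad[K,\Pi_r]\equiv0\ ,\\
\label{loc.2}
T_r^*KT_r\equiv A_r\ ,\qquad T_rT_r^*(Z_r-Z_{r-2})\equiv Z_r-Z_{r-2}\ .
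\end{gather}
\end{proposition}

\subsection{Rescaling and straightening of the level curves}

Put $E:=E_r$ and
$$
x=\rho_1(E)y\ ,\quad\xi=\rho_2(E)\eta\ ,\quad\hbar:=\frac1{\rho_1(E)\rho_2(E)}\ ,\quad\nu:=\vartheta E\hbar\ ,\quad I:=\frac{y^2+\eta^2}2\ .
$$
Then $E^{-1}\leq\hbar\leq E^{-c}$. The rescaling is implemented by a unitary dilation, which we do not write. In this section $g^w$ is the $\hbar$-Weyl quantization in $(y,\eta)$. Thus $\vartheta H=\frac\nu\hbar(h/E)^w$, and $\nu$ is the size of the classical frequency. By \eqref{rho}, wherever $\mu$ exceeds a fixed constant,
\begin{equation}
\label{annul}
\min\{t^c,t\}\preceq I\preceq\max\{t^c,t\}\ ,\qquad t:=\mu/E\ ,
\end{equation}
and the upper bound holds everywhere. Hence the symbols of $E^{-m}S(\mu^m)$ are bounded in $C^\infty$ on every fixed annulus $\{c\leq I\leq C\}$.

Fix a small $b>0$ and put $\sigma:=(2\tau+4)b$. We call the shell
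$$
\text{\emph{adiabatic} if }\nu\geq\hbar^{-b}\ ,\qquad\text{\emph{resonant} if }\hbar^b<\nu<\hbar^{-b}\ ,\qquad\text{\emph{fast} if }\nu\leq\hbar^b\ .
$$
If $l>1$ and $\vartheta=1$ we take $b\leq(l-1)/2l$, and then all shells are adiabatic. Otherwise Lemma \ref{hyp}.3 applies, and we require $4(\sigma+2b)\leq a_0$. Put $p:=h/E$ in an adiabatic shell and $p:=\bar h/E$ in the other two cases.

\begin{lemma}
\label{straight}
Let $J'\subset(0,\infty)$ be a compact interval and let $E$ be large. For $s\in J'$ there is a unique level curve $\Gamma(s)$ of $p(\cdot,\phi)$ enclosing the area $2\pi s$. There is a real Hamiltonian $g_t(y,\eta,\phi)$, $0\leq t\leq1$, bounded in $C_c^\infty$, whose time one flow $\cF$ maps $\{I=s\}$ onto $\Gamma(s)$. It does not depend on $\phi$ if $p$ does not. On $\{I\in J'\}$ one has $p\circ\cF=z(I,\phi)$, with $\partial_Iz\simeq1$.
\end{lemma}
\begin{proof}
Let $p_t:=(1-t)I+tp$. The field $\cD$ has the same form in $(y,\eta)$, and Lemma \ref{hyp} gives $\cD p_t\geq cp_t-C/E$. By \eqref{annul}, the sublevel sets of $p_t$ with area in a compact subset of $(0,\infty)$ correspond to levels in a compact subset of $(0,\infty)$. Their boundaries lie in a fixed annulus. Each orbit of $\cD$ crosses such a boundary once and transversally, so the boundary is a smooth closed curve.

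Let $2\pi I_t$ be the area enclosed by the level curve of $p_t$ through a given point. Then $I_t$ is bounded in $C^\infty$, also with respect to $(t,\phi)$, its Hamiltonian flow $\Phi_t^s$ is $2\pi$-periodic, and $I_0=I$. Since the area of $\{I_t\leq s\}$ does not depend on $t$, the function $\partial_tI_t$ has zero average on each orbit. Therefore
$$
g_t:=\frac1{2\pi}\int_0^{2\pi}s\,(\partial_tI_t)\circ\Phi_t^s\,ds
$$
solves $\{I_t,g_t\}=\partial_tI_t$, where $\{u,v\}:=\partial_\eta u\,\partial_yv-\partial_yu\,\partial_\eta v$. Multiply $g_t$ by a cutoff function of $I_t$ equal to $1$ on $J'$. Then $I_t$ is constant along the flow of $g_t$ in the region $I_t\in J'$. Finally, $2\pi/\partial_Iz$ is the period of the orbit $\Gamma(I)$ of $p$.
\end{proof}

Let $G_0$ be the constant of Lemma \ref{twist}. On each $\Gamma(s)$ the weight $\mu$ is constant up to a bounded factor, and the constants in \eqref{annul} do not depend on $G$. So we can choose successively a small $s_0$, a large $G$, compact intervals $J\Subset J'$, and an integer $r_1\geq3$, such that for all $\phi$ and all large $r$:
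\begin{itemize}
\item[(a)] $\Gamma(s)\subset\{2E_{r-1}<\mu<E_r\}$ for $s_0/2\leq s\leq2G_0s_0$;
\item[(b)] the region $\{E_{r-2}\leq\mu\leq2E_r\}$ is covered by the $\Gamma(s)$ with $s$ in a fixed compact subset of the interior of $J$;
\item[(c)] $\Gamma(s)\subset\{2E_{r-r_1+1}<\mu<E_{r+r_1-1}\}$ for $s\in J'$.
\end{itemize}
Put $J_0:=[s_0,G_0s_0]$. Let $H'$ be the operator with symbol $h(\zeta_{r+r_1}-\zeta_{r-r_1})$, and let $K'$ be $K$ with $H'$ in place of $H$.

Let $U_t$ solve $\ir\hbar\,\partial_tU_t=g_t^wU_t$ with $U_0=\uno$. We recall Egorov's theorem \cite[Ch.~11]{Zwo12}, \cite{Rob87}. If $u$ is bounded in $C_c^\infty$, then $U_t^*u^wU_t$ is, up to $O(\hbar^\infty)$ in norm, the quantization of a symbol bounded in $C_c^\infty$. This symbol is $u$ composed with the flow, plus an $O(\hbar)$ correction supported in the preimage of ${\rm supp}\,du$. Moreover
$$
U_1^*DU_1=-\frac1\hbar\int_0^1U_t^*(\partial_\phi g_t)^wU_t\,dt\ ,
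$$
and this vanishes unless the shell is adiabatic. It follows that
\begin{equation}
\label{q}
U_1^*K'U_1=\frac\nu\hbar q^w+O(\hbar^\infty)\ ,\qquad q=z+O(\hbar^{a_1})\ \text{ in }C^\infty(\{I\in J'\}\times\T^n)\ ,
\end{equation}
with $q$ real and bounded in $C_c^\infty$. Here $a_1:=b$ in an adiabatic shell, where the corrections are $O(\hbar+\nu^{-1})$, and $a_1:=a_0$ otherwise.

\subsection{Solution of the homological equations}

Let $\theta$ be the angle conjugate to $I$, so that $\partial_\theta=\{I,\cdot\}$. Put $\delta:=\sigma+2b$ in a resonant shell and $\delta:=0$ otherwise. In all cases $a_1-3\delta\geq b$. Let $\Sigma$ be the class of the symbols such that
$$
|\partial_{y,\eta}^\alpha\partial_\theta^m\partial_\phi^{\alpha'}u|\preceq\hbar^{-\delta|\alpha|}\qquad\forall\alpha,m,\alpha'\ .
$$
Let $\{u,v\}^q$ be the symbol of $\frac\ir\hbar[u^w,v^w]$. Since $I$ is quadratic, $\{I,\cdot\}^q=\partial_\theta$, so $\partial_\theta$ is a derivation of the Moyal product. The calculus of the classes $S_\delta$ \cite[Ch.~4]{Zwo12} then shows that $\Sigma$ is an algebra of uniformly bounded operators, and that $\{\Sigma,\Sigma\}^q\subset\hbar^{-2\delta}\Sigma$. Modulo $\hbar^\infty$ the bracket is a series of bidifferential operators, so it makes sense for symbols defined only on $\{I\in J'\}$. We work on this annulus.

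In a resonant shell $z$ does not depend on $\phi$, and we put
$$
\varpi(I):=\nu z'(I)\ ,\qquad d_{mk}(I):=m\varpi(I)+\omega\cdot k\ .
$$
Let $u_{mk}$ be the term of the Fourier series of $u$ proportional to $e^{\ir(m\theta+k\cdot\phi)}$.

\begin{definition}
In an adiabatic shell, $u$ is \emph{normal} if it does not depend on $\theta$. In a fast shell, it is normal if it depends only on $I$. In a resonant shell, it is normal if $u_{mk}=0$ for $|m|+|k|>\hbar^{-b}$, and each $u_{mk}$ is supported in $\{|d_{mk}|\leq\hbar^\sigma\}$.
\end{definition}

Note that $z$ is normal. Define $\cL:=\nu^{-1}\omega\cdot\partial_\phi+(\partial_Iz)\partial_\theta$.

\begin{lemma}
\label{homo}
For every real $u\in\Sigma$ there are real symbols $\chi\in\hbar^{-\delta}\Sigma$ and $u^\natural\in\Sigma$, with $u^\natural$ normal, such that $\cL\chi-(u-u^\natural)\in\hbar^b\Sigma$.
\end{lemma}
\begin{proof}
Let $\langle u\rangle$ and $\bar u$ be the averages over $\theta$ and over $\phi$. In an adiabatic shell take $u^\natural=\langle u\rangle$ and $\chi=(\partial_Iz)^{-1}\partial_\theta^{-1}(u-\langle u\rangle)$. The error is $\nu^{-1}\omega\cdot\partial_\phi\chi$.

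In a fast shell take $u^\natural=\langle\bar u\rangle$ and
$$
\chi=\nu(\omega\cdot\partial_\phi)^{-1}(u-\bar u)+(z')^{-1}\partial_\theta^{-1}(\bar u-\langle\bar u\rangle)\ ,
$$
which is well defined by \eqref{diof}. The error is $z'\partial_\theta$ applied to the first term, hence it is $O(\nu)$.

In a resonant shell let $\varrho$ be a smooth even function, supported in $[-1,1]$ and equal to $1$ near $0$. Summing over $|m|+|k|\leq\hbar^{-b}$, put
$$
u^\natural:=\sum\varrho(\hbar^{-\sigma}d_{mk})\,u_{mk}\ ,\qquad
\chi:=\nu\sum\frac{1-\varrho(\hbar^{-\sigma}d_{mk})}{\ir\,d_{mk}}\,u_{mk}\ .
$$
The seminorms of $u_{mk}$ in $\Sigma$ decay faster than any power of $|m|+|k|$. So the omitted harmonics, which form the error, are $O(\hbar^\infty)$. The derivatives of $d_{mk}$ are $O(\hbar^{-2b})$, so each derivative of the coefficients costs at most $\hbar^{-\sigma-2b}=\hbar^{-\delta}$. Finally $\nu\hbar^{-\sigma}\leq\hbar^{-\delta}$.
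\end{proof}

\begin{lemma}
\label{nf}
There is a real $\chi\in\hbar^{a_1-\delta}\Sigma$, supported in $\{I\in J'\}$, such that $U:=U_1e^{-\ir\chi^w/\hbar}$ fulfills
$$
U^*K'U=\frac\nu\hbar\cN^w+O(\hbar^\infty)\ ,
$$
where $\cN\in\Sigma$ is compactly supported, and is normal modulo $\hbar^\infty\Sigma$ on a fixed neighborhood of $\{I\in J\}$.
\end{lemma}
\begin{proof}
Put $\cM\chi:=\nu^{-1}\omega\cdot\partial_\phi\chi+\{q,\chi\}^q$ and $\ad_\chi:=\{\chi,\cdot\}^q$. Suppose that $\chi\in\hbar^{a_1-\delta}\Sigma$ and $\cM\chi\in\hbar^{a_1}\Sigma$. Then $\ad_\chi$ gains a factor $\hbar^{a_1-3\delta}\leq\hbar^b$. By Taylor's formula, the new Hamiltonian has the stated form with
$$
\cN(\chi)\sim q-\sum_{j\geq0}\frac1{(j+1)!}\ad_\chi^j\cM\chi\ .
$$
The integral remainders are estimated in norm, which is possible because the exponentials are unitary.

Suppose that $\cN(\chi)$ is the sum of a normal symbol and of $u\in\hbar^m\Sigma$, with $m\geq a_1$. By \eqref{q} this is true for $\chi=0$ and $m=a_1$. Let $\chi'\in\hbar^{m-\delta}\Sigma$ be given by Lemma \ref{homo}. By \eqref{q}, $\cM\chi'-\cL\chi'\in\hbar^{m+a_1-3\delta}\Sigma$. Hence $\cM\chi'=u-u^\natural$ modulo $\hbar^{m+b}\Sigma$. Every other term of $\cN(\chi+\chi')-\cN(\chi)$ contains at least one bracket and at least one of $\chi'$, $\cM\chi'$, so it belongs to $\hbar^{m+b}\Sigma$. Thus $\cN(\chi+\chi')$ is normal modulo $\hbar^{m+b}\Sigma$.

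Iterate, and add a number of corrections that tends to infinity slowly enough as $\hbar\to0$. Then multiply $\chi$ by a cutoff function of $I$ equal to $1$ near $J$. Such a function commutes with $\cL$, so the bound on $\cM\chi$ is preserved.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Let $e_j$ be the Hermite functions: $I^we_j=I_je_j$ with $I_j=\hbar(j+\frac12)$. If $\partial_\theta u=\ir mu$, then $[I^w,u^w]=\hbar mu^w$, so $u^we_j$ is a multiple of $e_{j+m}$. Hence the matrix element
$$
c_{jm}(\phi):=\frac\nu\hbar\langle e_{j+m},\cN^we_j\rangle
$$
depends only on the $m$-th harmonic of $\cN$, and it decays faster than any power of $|m|$, up to the factor $\nu/\hbar$. Its Fourier modes with $|m|+|k|>\hbar^{-b}$ are therefore negligible.

Now let $I_j\in J$ and apply Lemmas \ref{nf} and \ref{hermite}. In an adiabatic or fast shell $c_{jm}$ is negligible for $m\neq0$. In a fast shell, moreover, $c_{j0}$ is constant up to a negligible term. In a resonant shell the $k$-th Fourier coefficient of $c_{jm}$ is negligible unless
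\begin{equation}
\label{res}
|m|+|k|\leq\hbar^{-b}\qquad\text{and}\qquad|d_{mk}(I_j)|\leq2\hbar^\sigma\ .
\end{equation}
Indeed, if the second inequality fails, then $|d_{mk}|>\hbar^\sigma$ for $|I-I_j|\leq c\hbar^\delta$.

\smallskip\noindent{\it Choice of a cut.} In a resonant shell there is $I_*\in J_0$ such that
\begin{equation}
\label{star}
|d_{mk}(I_*)|>3\hbar^\sigma\qquad\text{for }m\neq0\ ,\ |m|+|k|\leq\hbar^{-b}\ .
\end{equation}
To see this, note that the values of $\varpi$ violating \eqref{star} form a set of measure $\preceq\hbar^{\sigma-(n+1)b}=o(\hbar^{\sigma/2})$. This settles the case $\osc_{J_0}\varpi\geq\hbar^{\sigma/2}$. In Theorem \ref{m.2} this case always occurs, because $z=cI^{2l/(l+1)}$ gives $\osc_{J_0}\varpi\simeq\nu>\hbar^b$. If $l=1$ and the oscillation is smaller, Lemma \ref{twist} gives a point $I_*\in J_0$ where $|\varpi-2|\leq\hbar^{\sigma/2}$. There \eqref{diof} yields $|d_{mk}|\geq\gamma\hbar^{\tau b}-\hbar^{(\tau+1)b}>3\hbar^\sigma$. In the other two types of shell we take any $I_*\in J_0$.

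\smallskip\noindent{\it Choice of the phases.} In a fast shell put $\varphi_j:=0$. In an adiabatic shell put $\varphi_j:=-(\omega\cdot\partial_\phi)^{-1}(c_{j0}-\bar c_{j0})$.

In a resonant shell, \eqref{res} with $m=0$ forces $k=0$ by \eqref{diof}. Consider the graph whose vertices are the $j$ with $I_j\in J$. Whenever \eqref{res} holds with $m\ne0$, join $j$ to $j+m$ by an edge labeled $k/m$. If two edges $(j,m,k)$ and $(j',m',k')$ have a common vertex, then $|j-j'|\leq2\hbar^{-b}$, and so
$$
|\omega\cdot(m'k-mk')|\leq4\hbar^{\sigma-b}+|mm'|\,|\varpi(I_j)-\varpi(I_{j'})|\preceq\hbar^{\sigma-b}+\hbar^{1-4b}\preceq\hbar^{(2\tau+3)b}\ .
$$
Since $|m'k-mk'|\leq2\hbar^{-2b}$, condition \eqref{diof} gives $m'k=mk'$. So all the edges of a connected component have the same label $v$ (take $v=0$ for an isolated vertex). Choose a vertex $j_0$ in the component and put $\kappa_j:=(j-j_0)v$. Then $\kappa_{j+m}-\kappa_j=k$ along every edge, and hence $\kappa_j\in\Z^n$. We put $\varphi_j:=\kappa_j\cdot\phi$.

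\smallskip\noindent{\it Conclusion.} Let $\Pi^0$ be the projector on the $e_j$ with $I_j\leq I_*$. Put $\Pi_r:=U\Pi^0U^*$, and let $T_r$ be the operator with columns $e^{\ir\varphi_j}Ue_j$, $I_j\in J$.

Both are moderate. Indeed, each $\phi$-derivative costs a fixed power of $\hbar^{-1}$. The operators $y^i(\hbar\partial_y)^k$ are uniformly bounded on the span of the $e_j$ involved, and also after composition with $g_t^w$ or $\chi^w$. By Duhamel's formula, $U-\uno$ is $\hbar^{-1}$ times a sum of integrals of $g_t^w$ or $\chi^w$ followed on the right by unitaries. So it is enough to prove \eqref{loc.1} and \eqref{loc.2} in operator norm.

Let $|r'-r|\leq r_1$. By Egorov's theorem and the Lie series, $U^*Z_{r'}U$ is, up to $O(\hbar^\infty)$, the quantization of a symbol of $\Sigma$ equal to $1$ on $\cF^{-1}\{\mu\leq E_{r'}\}$ and to $0$ on $\cF^{-1}\{\mu\geq2E_{r'}\}$. Lemma \ref{hermite} and (a) now give the first two relations of \eqref{loc.1}. With (b) we get the second relation of \eqref{loc.2}. With (c) we get $T_r\equiv(Z_{r+r_1-1}-Z_{r-r_1+1})T_r$, and hence $(H-H')T_r\equiv0$.

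Write $H-H'=H^-+H^+$, with symbols $h\zeta_{r-r_1}$ and $h(1-\zeta_{r+r_1})$. Then $H^-\equiv Z_{r-1}H^-$, so $\Pi_rH^-\equiv H^-\equiv H^-\Pi_r$. Also $H^+\Pi_r\equiv H^+Z_r\Pi_r\equiv0$. Therefore
$$
[K,\Pi_r]\equiv[K',\Pi_r]=\frac\nu\hbar U[\cN^w,\Pi^0]U^*+O(\hbar^\infty)\ .
$$
This commutator involves only the $c_{jm}$ with $I_j\leq I_*<I_{j+m}$ and their conjugates. If $m\leq\hbar^{-b}$, then $|I_j-I_*|\leq\hbar^{1-b}$, and in a resonant shell \eqref{star} excludes \eqref{res}. So in all cases these elements are negligible, and \eqref{loc.1} follows.

Finally, up to negligible terms, the entries of $T_r^*KT_r\equiv T_r^*K'T_r$ are
$$
e^{\ir(\varphi_j-\varphi_{j+m})}c_{jm}+\delta_{m0}\,\omega\cdot\partial_\phi\varphi_j\ .
$$
By the choice of the phases they are constant, again up to negligible terms. We let $A_r$ be the average of the Hermitian matrix $T_r^*KT_r$.\qed

\section{Smoothing the perturbation}\label{smoo}

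We first show that an almost invariant subbundle of a reduced system can itself be reduced.

\begin{lemma}
\label{frame}
At a large scale $E$, let $Q=Q^*$ be moderate and of finite rank, and let $T:\C^N\to L^2$ be a moderate isometry. Assume that, for a constant Hermitian matrix $A$,
$$
Q^2\equiv Q\ ,\qquad[K,Q]\equiv0\ ,\qquad QTT^*\equiv Q\ ,\qquad T^*KT\equiv A\ .
$$
Then there are a moderate $u(\phi):\C^{N'}\to L^2$, $N'\leq N$, and a constant real diagonal matrix $A'$ such that
$$
u^*u\equiv\uno\ ,\qquad uu^*\equiv Q\ ,\qquad Ku\equiv uA'\ .
$$
Moreover $u$ is $Q$ times a uniformly bounded operator.
\end{lemma}
\begin{proof}
We may assume $A=\diag(a_j)$. Put $S:=QT$ and $P:=S^*S$. Then $SS^*\equiv Q$ and $KS\equiv QTT^*KT\equiv SA$. Hence
$$
\omega\cdot DP=S^*KS-(KS)^*S\equiv PA-AP\ .
$$
So $|(a_i-a_j+\omega\cdot k)\hat P_{ij}(k)|\leq\varepsilon$ for some $\varepsilon=O(E^{-\infty})$, which we take positive. The modes $|k|>E^C$ of $P$ are negligible, and so are those with $|a_i-a_j+\omega\cdot k|\geq\varepsilon^{1/2}$. Lemma \ref{rot} gives $\kappa_j\in\Z^n$, of size at most $NE^C$, such that $k=\kappa_i-\kappa_j$ for all the remaining modes.

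Let $\kappa:=\diag(\kappa_j)$ and $S':=Se^{\ir\kappa\cdot\phi}$. Then $P':=S'^*S'\equiv P'(0)$ and $KS'\equiv S'(A+\omega\cdot\kappa)$. Let $w_0$ be an isometry from $\C^{N'}$ onto the spectral subspace of $Q(0)$ for $(\frac12,\infty)$, and put $w:=S'(0)^*w_0$. Then $w^*w\equiv\uno$ and $ww^*\equiv P'(0)$. For $u:=S'w$ we get $uw^*\equiv S'P'\equiv QS'\equiv S'$. It follows that $u^*u\equiv\uno$, $uu^*\equiv Q$ and $Ku\equiv u\,w^*(A+\omega\cdot\kappa)w$. It remains to diagonalize the last constant matrix.
\end{proof}

Fix a large $r_0$, put $M:=E_{r_0}$, and assume from now on that
\begin{equation}
\label{small}
\epsilon\leq e^{-M}\ .
\end{equation}
We will use a space $\ell^2=\bigoplus_{r\geq r_0}\C^{n_r}$ with $n_r\leq E_r^C$. An index $j$ of the $r$-th block has weight $w_j:=E_r$, and $\ell^2_s$ is the space with norm $(\sum w_j^{2s}|\psi_j|^2)^{1/2}$. A matrix $R(\phi)$ is \emph{residual} if, for all $r,r'$, its block $R_{rr'}$ is negligible at scale $\max\{E_r,E_{r'}\}$. Equivalently, all its $\phi$-derivatives are bounded in every $B(\ell^2_{-s};\ell^2_s)$, uniformly in $M$. Since $w_j\geq M$, all these norms are then $O(M^{-\infty})$.

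\begin{theorem}
\label{smoothing}
For $M$ large there are unitary operators $U(\phi):\ell^2\to L^2$, a constant real diagonal matrix $A^{(0)}$ and a residual $R$ such that
$$
U^*KU=A^{(0)}+R(\phi)\ .
$$
The $r$-th blocks of $U$ and $A^{(0)}$ are moderate at scale $E_r$, uniformly in $M$. Furthermore $U$ is an isomorphism from $\ell^2_s$ to $\cH^s$ for all $s$, with bounds that may depend on $M$.
\end{theorem}
\begin{proof}
Put $Q_{r_0}:=\Pi_{r_0}$, and $Q_r:=\Pi_r-\Pi_{r-1}$ for $r>r_0$. By \eqref{cut} and \eqref{loc.1}, $\norm{\Lambda^s\Pi_r}\preceq E_r^s$ and $\norm{\Lambda^{-s}(\uno-\Pi_r)}\preceq E_r^{-s}$ for $s\geq0$. So $\sum Q_r=\uno$ strongly, and
\begin{equation}
\label{Q}
\norm{\Lambda^sQ_r}\preceq E_r^s\qquad\text{for }s\geq0\text{, and for all real }s\text{ if }r>r_0\ .
\end{equation}
For $r<r'$ we have $\Pi_{r'}\Pi_r\equiv\Pi_{r'}Z_{r'-1}\Pi_r\equiv\Pi_r$ at scale $E_r$. Hence $Q_r^2\equiv Q_r$. Also $\norm{Q_{r'}Q_r}=O(E_{r'}^{-\infty})$: this follows from the preceding relation if $E_{r'}\leq E_r^2$, and from \eqref{Q} otherwise.

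For $r>r_0$, \eqref{loc.1} gives $(Z_r-Z_{r-2})Q_r\equiv Q_r$. By \eqref{loc.2}, Lemma \ref{frame} applies to $Q_r$ and $T_r$. For $r=r_0$ we apply it with the operator $T$ whose columns are the $f_i$ with $\Lambda_i\leq M^2$. Indeed $\norm{(\uno-TT^*)Q_{r_0}}\preceq M^{-s}$ for all $s$, by \eqref{Q}. Moreover $T^*KT=\vartheta T^*H(0)T+O(\epsilon M^C)$ by Lemma \ref{hyp}.1, and the error is negligible by \eqref{small}.

We obtain $u_r:\C^{n_r}\to L^2$ and diagonal matrices, whose direct sum we call $A^{(0)}$. The $u_r$ inherit \eqref{Q}. Applying it with $s\pm1$ we get
$$
\norm{(\Lambda^su_{r'})^*\Lambda^su_r}\preceq G^{-|r-r'|}E_r^sE_{r'}^s\ ,
$$
with constants depending on $M$. So $U':=(u_r)_{r\geq r_0}$ is bounded from $\ell^2_s$ to $\cH^s$ for all real $s$, and $U'^*$ is bounded in the opposite direction.

The matrix $N:=U'^*U'-\uno$ is residual, and $U'U'^*=\sum u_ru_r^*=\uno+O(M^{-\infty})$. Hence $U:=U'(\uno+N)^{-1/2}$ is unitary. The matrix $(\uno+N)^{-1/2}-\uno$ is residual too, because it has the form $-N/2+Nf(N)N$ with $f$ analytic near $0$. Finally, the $r$-th block of $KU'-U'A^{(0)}$ is negligible at scale $E_r$. By \eqref{Q}, its product on the left with $u_{r'}^*$ is negligible at scale $\max\{E_r,E_{r'}\}$. So $U'^*KU'-A^{(0)}$ is residual, and the same follows for $U$.
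\end{proof}

\section{KAM theory at every Diophantine frequency}\label{kam}

Let $\cI(L)$ be the set of the indexes with $w_j\leq L$. Fix $q\geq5$ such that $\#\cI(L)\leq L^q$ for all $L\geq M$. Put
$$
L_0:=M\ ,\qquad L_{m+1}:=L_m^q\ ,\qquad\cI_m:=\cI(L_m)\ .
$$
Let $R^{(m)}$ be the part of $R$ with indexes in $\cI_m$ and Fourier modes $|k|\leq L_m$. Here $|k|$ is the $\ell^1$ norm, and $\norm\cdot$ is the operator norm, maximized over real $\phi$. One has $\norm{R-R^{(m)}}=O(L_m^{-\infty})$. All the constants in this section are independent of $m$ and $M$.

\begin{lemma}
\label{iterative}
If $M$ is large, then for every $\omega\in\Omega_\gamma$ there are unitary matrices $\Psi_m(\phi)$, with $\Psi_0=\uno$, and real diagonal matrices $A^{(m)}$, with the following properties.
\begin{itemize}
\item[1.] $\Psi_m-\uno$ and $A^{(m)}-A^{(0)}$ are supported in $\cI_m\times\cI_m$. The matrices $\Psi_m^{\pm1}$ are analytic and bounded by $6^m$ on the strip $\max_i|{\rm Im}\,\phi_i|\leq L_m^{-3}$.
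\item[2.] The remainder $R_m:=(U\Psi_m)^*K(U\Psi_m)-A^{(m)}$ fulfills, for $m\geq1$,
$$
\norm{R_m}\leq\norm{R-R^{(m-1)}}+2e^{-L_{m-1}}\ .
$$
In particular $\norm{R_m}=O(L_m^{-\infty})$ for all $m\geq0$.
\item[3.] $\Psi_{m+1}=\Psi_me^Xe^{\ir\kappa\cdot\phi}O$, where the last three factors act only on $\cI_m$. Here $X$ is negligible at scale $L_m$, $\kappa$ is diagonal with entries in $\Z^n$ of size at most $L_{m+1}^3$, and $O$ is a constant unitary matrix. The matrix $O$ is block diagonal for a partition of $\cI_m$ into classes. In each class the entries of $A^{(m+1)}$ differ by $O(L_m^{-\infty})$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume items 1 and 2 at step $m$. Write $L:=L_{m+1}$ and $A^{(m)}=\diag(a_j)$. The matrix
$$
\tilde R:=R_m-\Psi_m^*(R-R^{(m)})\Psi_m=\Psi_m^{-1}\big(\omega\cdot D\Psi_m+(A^{(0)}+R^{(m)})\Psi_m\big)-A^{(m)}
$$
is supported in $\cI_m\times\cI_m$, and $\norm{\tilde R}=O(L^{-\infty})$. By item 1 its Fourier coefficients with $k\ne0$ are bounded by $L_m^Ce^{-|k|/(2L_m^3)}$. So the truncation $R'$ of $\tilde R$ to $|k|\leq L$ fulfills $\norm{\tilde R-R'}\leq e^{-L_m}$.

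We use the algebra norm $\norm F_*:=\sum_{i,j,k}e^{|k|/L}|\hat F_{ij}(k)|$. Put $\varepsilon:=\norm{R'}_*^{1/2}+e^{-L}$, so that $\varepsilon=O(L^{-\infty})$. Consider the triples $(i,j,k)$ with $i,j\in\cI_m$ and $|k|\leq L^2$. Call such a triple resonant if $|a_i-a_j+\omega\cdot k|<\varepsilon$, and let $\mathsf P$ be the projection on the nonresonant ones.

Given a Hermitian $Y=\mathsf PY$, define $X$ by $\hat X_{ij}(k):=\hat Y_{ij}(k)/(a_i-a_j+\omega\cdot k)$. Then $X$ is anti-Hermitian and $\norm X_*\leq\norm Y_*/\varepsilon$. The substitution $e^X$ transforms $A^{(m)}+R'$ into $A^{(m)}+Y+F(Y)$, where
$$
F(Y):=e^{-X}R'e^X+\int_0^1\big(e^{-tX}Ye^{tX}-Y\big)\,dt\ .
$$
On the ball $\norm Y_*\leq2\norm{R'}_*$ one has $\norm X_*\leq2\varepsilon$ and $\norm{F(Y)}_*\leq(1+C\varepsilon)\norm{R'}_*$, and $F$ has Lipschitz constant at most $C\varepsilon$. So $Y=-\mathsf PF(Y)$ has a solution in this ball. The new perturbation $(\uno-\mathsf P)F(Y)$ is the sum of a resonant part, of norm at most $2\varepsilon^2$, and of modes $|k|>L^2$, of norm at most $e^{-L}$.

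For $M$ large, Lemma \ref{rot} applies to the resonant triples. It gives the classes and $\kappa$, with $|\kappa_j|\leq L^3$. The substitution $e^{\ir\kappa\cdot\phi}$ makes the resonant part constant and block diagonal. It replaces $a_j$ by $a_j+\omega\cdot\kappa_j$, and these numbers differ by at most $L\varepsilon$ in each class. Let $O$ diagonalize each block of the constant part, and call the result $A^{(m+1)}$.

The terms left over are the conjugates of $R-R^{(m)}$, of $\tilde R-R'$ and of the modes $|k|>L^2$. This gives item 2. On the strip of width $L^{-3}$ the norms of $e^{\pm X}$ and $e^{\pm\ir\kappa\cdot\phi}$ are at most $2$ and $3$, which gives item 1.
\end{proof}

We now fix $M\geq2/\gamma$ so large that Theorem \ref{smoothing} and Lemma \ref{iterative} hold. Together with \eqref{small} and Lemma \ref{hyp}, this determines $\epsilon_*$.

\section{Convergence for almost every frequency (end of the proof)}\label{conv}

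\subsection{The measure estimate}

In this section $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\T^n;L^2(\R))$, with the normalized measure on $\T^n$. For a smooth unit vector $v$ we define its mean momentum and mean energy by
$$
\sfp(v):=\langle v,Dv\rangle\in\R^n\ ,\qquad\sfe(v):=\langle v,Hv\rangle\ .
$$
For an integer $L\geq2$, let $\cB_L$ be the span of the $e^{\ir k\cdot\phi}f_i$ with $|k|,i\leq L$. Let $K_L$ be the compression of $K$ to $\cB_L$. The next lemma plays the role of a Wegner estimate. It says that, for most $\omega$, approximate eigenvectors with the same eigenvalue have the same mean momentum.

\begin{lemma}
\label{wegner}
There are $C_1=C_1(n)$ and relatively open sets $\cR_L\subset\Omega$, with $|\cR_L|\leq L^{-2}$, such that the following holds for $\omega\notin\cR_L$. If $u,v\in\cB_L$ are unit vectors and, for some real $\alpha$, both $\norm{(K_L-\alpha)u}$ and $\norm{(K_L-\alpha)v}$ are smaller than $\varepsilon$, then
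$$
|\sfp(u)-\sfp(v)|\leq L^{C_1}\varepsilon^{1/4}\ .
$$
\end{lemma}
\begin{proof}
The set where the conclusion fails is open, and we may assume $\varepsilon\leq1$. By Fubini's theorem it is enough to treat one component of $\sfp$, letting only the corresponding component $t$ of $\omega$ vary. Then $K_L$ is an affine function of $t$. Its derivative $B$ is a component of $D$, so $\norm B\leq L$.

Let $N:=\dim\cB_L$ and let $\alpha_1(t)\geq\dots\geq\alpha_N(t)$ be the eigenvalues. The sum $S_m:=\alpha_1+\dots+\alpha_m$ is the maximum of ${\rm tr}(PK_L)$ over the orthogonal projectors $P$ of rank $m$. So it is convex and $NL$-Lipschitz on $\R$. Hence $\varsigma:=\sum_mS_m''$ is a positive measure of mass at most $2N^2L$. By the Hardy--Littlewood maximal inequality, outside a set of $t$ of measure at most $CN^2L/Q$ one has
$$
\varsigma([t-s,t+s])\leq Qs\qquad\forall s>0\ .
$$
Take $Q=C'N^2L^3$ with $C'=C'(n)$ large. Discard also the finitely many $t$ at which the multiplicities change.

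At any remaining $t$ the eigenvalues are analytic. In a basis of eigenvectors, $B_{ii}=\alpha_i'$, and $B_{ij}=0$ if $i\neq j$ and $\alpha_i=\alpha_j$. Since $\alpha_i=S_i-S_{i-1}$, we have
$$
|\alpha_i(t+s)-\alpha_i(t)-s\alpha_i'(t)|\leq Qs^2/2\qquad\forall s\in\R\ .
$$
For $i<j$ the function $g:=\alpha_i-\alpha_j$ is nonnegative, so $g(t)+sg'(t)+Qs^2\geq0$ for all $s$. As in Glaeser's inequality, this gives
$$
|B_{ii}-B_{jj}|^2\leq4Q|\alpha_i-\alpha_j|\ .
$$
If $\alpha_i>\alpha_j$, choose $m$ with $i\leq m<j$ and $\alpha_m>\alpha_{m+1}$. Second order perturbation theory gives
$$
\frac{2|B_{ij}|^2}{\alpha_i-\alpha_j}\leq2\sum_{i'\leq m<j'}\frac{|B_{i'j'}|^2}{\alpha_{i'}-\alpha_{j'}}=S_m''(t)\leq Q\ .
$$
Let $P$ be the spectral projector of $K_L$ for $[\alpha-\varepsilon^{1/2},\alpha+\varepsilon^{1/2}]$. The two estimates show that $PBP$ differs from a scalar multiple of $P$ by $O(NQ^{1/2}\varepsilon^{1/4})$. Since $\norm{(\uno-P)u}$ and $\norm{(\uno-P)v}$ are at most $\varepsilon^{1/2}$, the conclusion follows.
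\end{proof}

By the Borel--Cantelli lemma, almost every $\omega$ belongs to only finitely many $\cR_L$.

\subsection{Passage to the limit}

Fix such an $\omega\in\Omega_\gamma$. In this subsection constants may depend on $M$, $\vartheta$ and $\omega$. They are uniform in $\epsilon$ and $\omega$ if
\begin{equation}
\label{good}
\vartheta=1\qquad\text{and}\qquad\omega\notin\bigcup_{L\geq M}\cR_L\ .
\end{equation}
The sequence $\Psi_m$ need not converge, so we work with two quantities that do. Given a unitary $\Psi(\phi)$, let $v_j$ be the columns of $U\Psi$. Put $\sfe_\Psi:=\diag(\sfe(v_j))$, $\sfp_\Psi:=\diag(\sfp(v_j))$ and
$$
\cE(\Psi):=\Psi\,\sfe_\Psi\Psi^*\ ,\qquad\cG(\Psi):=(\Psi\,\sfp_\Psi-D\Psi)\Psi^*\ .
$$
These do not change if the columns of $\Psi$ are permuted or multiplied by functions $e^{\ir\kappa_j\cdot\phi}$ with $\kappa_j\in\Z^n$. Indeed, such a factor leaves $\sfe(v_j)$ unchanged and adds $\kappa_j$ to $\sfp(v_j)$.

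\begin{lemma}
\label{inv}
The matrices $\cE(\Psi_m)-\sfe_\uno$ and $\cG(\Psi_m)-\sfp_\uno$ are bounded in $C^r(\T^n;B(\ell^2_{-s};\ell^2_s))$ for all $r,s$, uniformly in $m$.
\end{lemma}
\begin{proof}
The increments from $m$ to $m+1$ are supported in $\cI_m\times\cI_m$ and are moderate at scale $L_m$. It is enough to show that they are negligible for large $m$ (for all $m$, under \eqref{good}). Consider the three factors in Lemma \ref{iterative}.3. The factor $e^X$ causes a negligible change, and $e^{\ir\kappa\cdot\phi}$ causes none.

To treat $O$, fix a class. Let $v$ be a unit vector in the span, with constant coefficients, of the columns of $U\Psi_{m+1}$ belonging to this class. Then $v$ is moderate at scale $L_m$. By Lemma \ref{iterative}, $(K-\alpha)v$ is negligible for a number $\alpha$ depending only on the class. Up to a negligible term, $v$ belongs to $\cB_L$ with $L=\lceil L_m^C\rceil$. By Lemma \ref{wegner}, $\sfp(v)$ is independent of $v$ up to $O(L_m^{-\infty})$. The same holds for
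$$
\sfe(v)=\vartheta^{-1}\big(\langle v,Kv\rangle-\omega\cdot\sfp(v)\big)\ .
$$
The columns before and after the multiplication by $O$ lie in this same span. So on each class, and up to negligible terms, $\sfe_\Psi$ and $\sfp_\Psi$ are scalar matrices, the same before and after. Since $O$ is constant and commutes with such matrices, it changes $\cE$ and $\cG$ negligibly.
\end{proof}

Write $\sfe_\uno=\diag(\sfe_j^0)$. Since $H(\phi)+C_0\simeq\Lambda$, Theorem \ref{smoothing} gives $\sfe_j^0+C_0\simeq w_j$. The entries of $\sfp_\uno$ are bounded by $Cw_j^C$.

We now normalize $\Psi_m$. The entries $\sfe_j^m$ of $\sfe_{\Psi_m}$ are the eigenvalues of $\cE(\Psi_m)$. By Lemma \ref{inv} and Weyl's inequality on the block $\cI_m$, we can permute the columns so that $|\sfe_j^m-\sfe_j^0|\preceq1$. We then multiply the columns by functions $e^{\ir\kappa_j\cdot\phi}$ so that the entries $\sfp_j^m$ of $\sfp_{\Psi_m}$ lie in $[-\frac12,\frac12]^n$. We keep the same notation. Then $R_m$ is replaced by a conjugate of itself, and the entries of the new $A^{(m)}$ are $\vartheta\sfe_j^m+\omega\cdot\sfp_j^m+O(\norm{R_m})$.

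For every integer $s\geq0$ we have $\cE(\Psi_m)^s\Psi_m=\Psi_m\sfe_{\Psi_m}^s$, and $\cE(\Psi_m)^s-\sfe_\uno^s$ is uniformly bounded on $\ell^2$. Hence $\Psi_m^{\pm1}$ are bounded on $\ell^2_s$, uniformly in $m$. By duality and interpolation this holds for all real $s$. Next, by differentiating
$$
D\Psi_m=\Psi_m\sfp_{\Psi_m}-\cG(\Psi_m)\Psi_m
$$
we see that $\partial_\phi^\alpha\Psi_m^{\pm1}$ is bounded from $\ell^2_{s+C|\alpha|}$ to $\ell^2_s$, uniformly in $m$.

The embeddings $\ell^2_{s+1}\subset\ell^2_s$ are compact. So, along a subsequence, every column of $\Psi_m$ and of $\Psi_m^*$ converges in $C^\infty(\T^n;\ell^2_s)$ for all $s$, and all the $\sfe_j^m$, $\sfp_j^m$ converge. The limit $\Psi$ is unitary and fulfills the same bounds. Since $\norm{R_m}\to0$, the operator $\cU:=U\Psi$ fulfills
$$
K\cU=\cU A^{(\infty)}\ ,\qquad A^{(\infty)}=\diag(\lambda_j^\infty)\ ,\qquad\lambda_j^\infty=\vartheta\sfe_j^0+O(1)\ .
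$$
Define
$$
\Phi(\phi):=\cU(\phi)\,\cU(0)^*\ ,\qquad H_\infty:=\cU(0)A^{(\infty)}\cU(0)^*\ .
$$
Since $\cU(\phi)$ is an isomorphism from $\ell^2_s$ to $\cH^s$, properties (i), (ii) and the first part of (iii) in Definition \ref{red} hold.

For the second part, fix $r$. For some $s'$ the Fourier coefficients of $\Phi$ are $O(|k|^{-2(r+n+1)})$ in $B(\cH^{s'};L^2)$. They are also bounded in $B(\cH^{2s};\cH^{2s})$. By interpolation, $\Phi\in C^r(\T^n;B(\cH^{s+s'/2};\cH^s))$.

This proves item 1 of Theorem \ref{m.1}. It also proves Theorem \ref{m.2}, after dividing $H_\infty$ by $\epsilon$ to restore the original time. The statement on the density follows because $\gamma$ is arbitrary.

\subsection{Proof of item 2 of Theorem \ref{m.1}}

Let $\Omega_{\gamma,\epsilon}$ be the set of the $\omega\in\Omega_\gamma$ fulfilling \eqref{good} and
\begin{equation}
\label{meln}
|\Lambda_i-\Lambda_{i'}+\omega\cdot k|\geq\gamma(i+i'+|k|)^{-n-3}\qquad\forall i,i'\geq1\ ,\ k\neq0\ .
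\end{equation}
This set is closed, and its complement in $\Omega$ has measure at most $C\gamma+2/M\leq C'\gamma$.

Let $u_j$ be the columns of $\cU$. By the previous subsection, each norm of $u_j$ in $C^r(\T^n;\cH^s)$ is bounded by a power of $w_j$, uniformly in $\epsilon$. By Lemma \ref{hyp}.1,
$$
\norm{(\omega\cdot D+H(0)-\lambda_j^\infty)u_j}\preceq\epsilon w_j^C\ .
$$
Put $L:=\epsilon^{-1/(n+5)}$ and expand $u_j$ on the basis $e^{\ir k\cdot\phi}f_i$. Consider the pairs $(i,k)$ with $i,|k|\leq L$ and
$$
|\omega\cdot k+\Lambda_i-C_0-\lambda_j^\infty|<\tfrac\gamma2(4L)^{-n-3}\ .
$$
By \eqref{meln} they all have the same $k$, which we call $k_j$ (put $k_j=0$ if there are none). The other components with $i,|k|\leq L$ have total norm $\preceq\epsilon L^{n+3}w_j^C$. The components with $\max\{i,|k|\}>L$ are controlled by the smoothness of $u_j$. Hence
$$
\norm{(D-k_j)u_j}\preceq(\epsilon L^{n+4}+L^{-1})w_j^C\preceq L^{-1}w_j^C\ .
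$$
Since $\sfp(u_j)\in[-\frac12,\frac12]^n$ and $k_j\in\Z^n$, we have $|k_j|\leq2|k_j-\sfp(u_j)|\preceq L^{-1}w_j^C$. So $\norm{Du_j}\preceq L^{-1}w_j^C$. By interpolation in $\phi$, $\sup_\phi\norm{Du_j(\phi)}_{L^2}\preceq L^{-1/2}w_j^C$.

Summing over $j$, we see that $\Phi(\phi)-\uno$ and $H_\infty-H(0)=\omega\cdot D\Phi(0)$ are $O(L^{-1/2})$ in $B(\cH^{C_2};L^2)$, for some $C_2\geq2$. For all real $s$ they are uniformly bounded in $B(\cH^s;\cH^s)$ and in $B(\cH^{s+1};\cH^s)$, respectively. Interpolating with weight $1/C_2$ on the small estimate, we obtain \eqref{close} with $a=1/(2C_2(n+5))$.\qed

\appendix
\section{Some technical lemmas}

The first two lemmas are used in Sect.~\ref{shell}, whose notation we keep.

\begin{lemma}
\label{twist}
There is $G_0>1$, independent of $s_0$ and $G$, such that for $l=1$ and $E$ large one has in every resonant shell
$$
\min_{J_0}|\varpi-2|\leq\osc_{J_0}\varpi\ ,\qquad J_0=[s_0,G_0s_0]\ .
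$$
\end{lemma}
\begin{proof}
In the variables $(x,\xi)$, let $2s+u(s)$ be the value of $\bar h$ on the level curve enclosing the area $2\pi s$. Then $\varpi(I)=2+u'(I/\hbar)$. If $\beta<2$, then $u=0$ and there is nothing to prove. If $\beta>2$, we claim that there are $c_0>0$ and $\rho>1$ such that
\begin{equation}
\label{super}
u(s)>0\ ,\qquad u(ts)\geq c_0t^\rho u(s)\qquad\text{for }t\geq1\text{ and }s\text{ large,}
\end{equation}
uniformly in $\epsilon$.

In case (A1) the level curve meets the circle $x^2+\xi^2=2s$, since both surround the origin and enclose the same area. So $u(s)$ is a value of $\epsilon W|_{\phi=0}$ on this circle, and $u(s)\simeq\epsilon s^{\beta/2}$.

In case (A2), scaling gives $u(s)=\epsilon^{-2/(\beta-2)}u_1(\epsilon^{2/(\beta-2)}s)$, where $u_1$ corresponds to $\epsilon=1$. The function $u_1$ is positive and continuous. It is comparable to $s^{\beta/2}$ near $0$, and to $s^{2\beta/(\beta+2)}$ at infinity. So \eqref{super} holds with $\rho=2\beta/(\beta+2)$.

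Suppose that the conclusion fails. Then on $[s,G_0s]$, with $s=s_0/\hbar$, the function $u'$ has constant sign and $v\leq|u'|\leq2v$ for some $v>0$. Fix $t\geq2$ with $c_0t^\rho\geq2$, and let $G_0>t$. By \eqref{super}, $0<u(s)\leq u(ts)-u(s)$. So $u'>0$ and $u(s)\leq2vts$, whence $u(G_0s)\leq4vG_0s$. On the other hand $u(2s)\geq vs$, so $u(G_0s)\geq c_0(G_0/2)^\rho vs$. This is a contradiction if $G_0$ is large.
\end{proof}

\begin{lemma}
\label{hermite}
Let $u\in\Sigma$ vanish on $\{|I-I_j|\leq c\hbar^\delta\}$. Assume that either $I_j\leq C$, or $u$ is supported in a fixed disc. Then $\norm{u^we_j}\preceq\hbar^N(1+I_j)^{-N}$ for all $N$.
\end{lemma}
\begin{proof}
Put $v:=u/(I-I_j)$. Since $I$ is quadratic, the symbol of $v^w(I^w-I_j)$ is exactly $u+u_1$, with
$$
u_1=\frac{\ir\hbar}2\partial_\theta v-\frac{\hbar^2}8\Delta v\ \in\ \hbar^{1-\delta}(1+I_j)^{-1}\Sigma\ .
$$
Hence $u^we_j=-u_1^we_j$. The support of $u_1$ is contained in that of $u$, so the argument can be iterated.
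\end{proof}

The last lemma is the usual elimination of resonances in almost reducibility \cite{Eli01}. What matters here is that the dimension enters only polynomially.

\begin{lemma}
\label{rot}
Let $\omega\in\Omega_\gamma$ and $a_1,\dots,a_N\in\R$, and assume $N\varepsilon\leq\gamma(NL)^{-\tau}$. Call $(i,j,k)$ resonant if $|k|\leq L$ and $|a_i-a_j+\omega\cdot k|<\varepsilon$. Then there are $\kappa_j\in\Z^n$, with $|\kappa_j|\leq NL$, and a partition of $\{1,\dots,N\}$ into classes, such that:
\begin{itemize}
\item[1.] if $(i,j,k)$ is resonant, then $i$ and $j$ are in the same class and $k=\kappa_i-\kappa_j$;
\item[2.] in each class the numbers $a_j+\omega\cdot\kappa_j$ differ by less than $N\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard the resonant triples as the edges of a graph, and take its connected components as the classes. In each class choose a spanning tree with a root. Define $\kappa_j$ by requiring that it vanish at the root and that $k=\kappa_i-\kappa_j$ on the edges of the tree. Item 2 follows by summing along the tree.

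For any other edge $(i,j,k)$, the vector $k':=k-\kappa_i+\kappa_j$ is a signed sum of the labels along a cycle of length at most $N$. So $|k'|\leq NL$ and $|\omega\cdot k'|<N\varepsilon$. By \eqref{diof}, $k'=0$.
\end{proof}

\begin{thebibliography}{BGMR18}

\bibitem[Bam17]{Bam17}
D.~Bambusi. Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, II. {\em Comm. Math. Phys.}, 353:353--378, 2017.

\bibitem[Bam18]{Bam18}
D.~Bambusi. Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, I. {\em Trans. Amer. Math. Soc.}, 370:1823--1865, 2018. arXiv:1606.04494.

\bibitem[BBM14]{BBM14}
P.~Baldi, M.~Berti, and R.~Montalto. KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation. {\em Math. Ann.}, 359:471--536, 2014.

\bibitem[BC94]{BC94}
J.-M. Bony and J.-Y. Chemin. Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander. {\em Bull. Soc. Math. France}, 122:77--118, 1994.

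\bibitem[BG01]{BG01}
D.~Bambusi and S.~Graffi. Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods. {\em Comm. Math. Phys.}, 219:465--480, 2001.

\bibitem[BGMR18]{BGMR18}
D.~Bambusi, B.~Gr\'ebert, A.~Maspero, and D.~Robert. Reducibility of the quantum harmonic oscillator in $d$-dimensions with polynomial time-dependent perturbation. {\em Anal. PDE}, 11:775--799, 2018.

\bibitem[BL22]{BL22}
D.~Bambusi and B.~Langella. Growth of Sobolev norms in quasi integrable quantum systems. arXiv:2202.04505.

\bibitem[BLM22]{BLM22}
D.~Bambusi, B.~Langella, and R.~Montalto. Growth of Sobolev norms for unbounded perturbations of the Schr\"odinger equation on flat tori. {\em J. Differential Equations}, 318:344--358, 2022.

\bibitem[BM18]{BM18}
D.~Bambusi and R.~Montalto. Reducibility of 1-d Schr\"odinger equation with unbounded time quasiperiodic perturbations, III. {\em J. Math. Phys.}, 59:122702, 2018. arXiv:1807.06328.

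\bibitem[Com87]{Com87}
M.~Combescure. The quantum stability problem for time-periodic perturbations of the harmonic oscillator. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 47:63--83, 1987.

\bibitem[D\v{S}96]{DS96}
P.~Duclos and P.~\v{S}\v{t}ov\'{\i}\v{c}ek. Floquet Hamiltonians with pure point spectrum. {\em Comm. Math. Phys.}, 177:327--347, 1996.

\bibitem[DZ87]{DZ87}
R.~Dieckerhoff and E.~Zehnder. Boundedness of solutions via the twist-theorem. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 14:79--95, 1987.

\bibitem[Eli92]{Eli92}
L.~H. Eliasson. Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation. {\em Comm. Math. Phys.}, 146:447--482, 1992.

\bibitem[Eli01]{Eli01}
L.~H. Eliasson. Almost reducibility of linear quasi-periodic systems. {\em Proc. Sympos. Pure Math.}, 69:679--705, 2001.

\bibitem[FM19]{FM19}
L.~Franzoi and A.~Maspero. Reducibility for a fast-driven linear Klein--Gordon equation. {\em Ann. Mat. Pura Appl.}, 198:1407--1439, 2019.

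\bibitem[GT11]{GT11}
B.~Gr\'ebert and L.~Thomann. KAM for the quantum harmonic oscillator. {\em Comm. Math. Phys.}, 307:383--427, 2011.

\bibitem[H\"or85]{Hor85}
L.~H\"ormander. {\em The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem[How89]{How89}
J.~S. Howland. Floquet operators with singular spectrum, I and II. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 50:309--334, 1989.

\bibitem[HW25]{HW25}
E.~Haus and Z.~Wang. On the reducibility of the 1d quantum harmonic oscillator with a quasi-periodic bounded potential. arXiv:2509.01484.

\bibitem[HY12]{HY12}
X.~Hou and J.~You. Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems. {\em Invent. Math.}, 190:209--260, 2012.

\bibitem[Kri99]{Kri99}
R.~Krikorian. R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 32:187--240, 1999.

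\bibitem[LY10]{LY10}
J.~Liu and X.~Yuan. Spectrum for quantum Duffing oscillator and small-divisor equation with large-variable coefficient. {\em Comm. Pure Appl. Math.}, 63:1145--1172, 2010.

\bibitem[LZ95]{LZ95}
M.~Levi and E.~Zehnder. Boundedness of solutions for quasiperiodic potentials. {\em SIAM J. Math. Anal.}, 26:1233--1256, 1995.

\bibitem[LZZ21]{LZZ21}
Z.~Liang, Z.~Zhao, and Q.~Zhou. 1-d quantum harmonic oscillator with time quasi-periodic quadratic perturbation: reducibility and growth of Sobolev norms. {\em J. Math. Pures Appl.}, 146:158--182, 2021.

\bibitem[MP84]{MP84}
J.~Moser and J.~P\"oschel. An extension of a result by Dinaburg and Sinai on quasi-periodic potentials. {\em Comment. Math. Helv.}, 59:39--85, 1984.

\bibitem[NR10]{NR10}
F.~Nicola and L.~Rodino. {\em Global pseudo-differential calculus on Euclidean spaces}. Birkh\"auser, 2010.

\bibitem[PT01]{PT01}
P.~I. Plotnikov and J.~F. Toland. Nash--Moser theory for standing water waves. {\em Arch. Ration. Mech. Anal.}, 159:1--83, 2001.

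\bibitem[Rob87]{Rob87}
D.~Robert. {\em Autour de l'approximation semi-classique}. Birkh\"auser, 1987.

\bibitem[RS75]{RS75}
M.~Reed and B.~Simon. {\em Methods of modern mathematical physics II}. Academic Press, 1975.

\bibitem[Zwo12]{Zwo12}
M.~Zworski. {\em Semiclassical analysis}. Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
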